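\documentclass[11pt,twoside,reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Liouville estimates and uniqueness]{Liouville estimates \\ and uniqueness of radial solutions \\ for a repulsive Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_1,\mu_2>0>\beta$. Bartsch and Soave proved that the system
$$\left.\begin{aligned}
-\Delta u+\lambda_1u&=\mu_1u^3+\beta uv^2,\\
-\Delta v+\lambda_2v&=\mu_2v^3+\beta u^2v,
\end{aligned}\ \right\}\quad\hbox{in}\quad\R^3$$
has infinitely many positive radial solutions with prescribed masses,
provided the two masses are equal and $\beta\le-\mu_1=-\mu_2$.
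We show that this multiplicity does not extend to general masses.
For every $\beta<0$ there is exactly one positive radial solution
as soon as the ratio of the masses is large or small enough.
We also show that the radial solutions with a given number $k\ge2$ of intersections,
known for $\lambda_1=\lambda_2$, cease to exist when the ratio of the frequencies is large or small.
The proofs rest on a priori estimates derived from Liouville theorems on the line and in exterior domains.

\medskip
\noindent\textbf{Keywords.} Schr\"odinger system, normalized solution, uniqueness, Liouville theorem, a priori estimate

\medskip
\noindent\textbf{AMS Classification.} 35J47, 35J61, 35A02, 35B45, 35B53, 35Q55
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the number of positive radial solutions of
\begin{equation}\label{S}
\left.\begin{aligned}
-\Delta u+\lambda_1u&=\mu_1u^3+\beta uv^2,\\
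-\Delta v+\lambda_2v&=\mu_2v^3+\beta u^2v,
\end{aligned}\ \right\}\quad\hbox{in}\quad\R^3,
\end{equation}
where $\mu_1,\mu_2>0>\beta$. The system describes standing waves of a condensate
whose two components repel each other. One can prescribe either the frequencies
$\lambda_1,\lambda_2>0$ or the masses,
\begin{equation}\label{M}
\|u\|_{L^2}=a_1,\qquad \|v\|_{L^2}=a_2.
\end{equation}
In the second case $\lambda_1,\lambda_2\in\R$ belong to the unknowns.

Bartsch and Soave \cite{BS1} proved that \eqref{S}--\eqref{M} has a positive radial solution
for all $a_1,a_2,\mu_1,\mu_2>0$ and $\beta<0$.
In \cite{BS2} they found infinitely many such solutions if $a_1=a_2$, $\mu_1=\mu_2$ and $\beta\le-\mu_1$.
Their minimax argument uses the exchange of $u$ and $v$,
and it leaves open whether the multiplicity holds for arbitrary masses.

There is a parallel question for prescribed frequencies.
For $\lambda_1=\lambda_2$, $\mu_1=\mu_2$ and $\beta\le-\mu_1$,
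Wei and Weth \cite{WW} constructed radial solutions in a ball with any given number of intersections of $u$ and $v$;
see also \cite{DWW,TV,LW,Q}.
Bartsch, Dancer and Wang \cite{BDW} allowed $\mu_1\ne\mu_2$ and unbounded radial domains.
They obtained global branches of solutions on which
\begin{equation}\label{w}
w:=\sqrt{\mu_1-\beta}\;u-\sqrt{\mu_2-\beta}\;v
\end{equation}
has a given number of zeros. They need $\lambda_1=\lambda_2$, since only then does $w$ solve a homogeneous linear equation.
One may ask whether, for $\beta\le-\sqrt{\mu_1\mu_2}$, every intersection number also occurs when the frequencies are arbitrary.

To our knowledge both questions have been open. We answer both in the negative,
and we determine the exact number of solutions when the components are far from symmetric.
The uniqueness theorems for \eqref{S} that we are aware of concern attractive or weak coupling
(see \cite{WY,CLWY} and the references there). Here $\beta<0$ is arbitrary.

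The proof of Proposition~\ref{propN} below uses the method of Quittner \cite{Q}.
A rescaled sequence of radial solutions has a limit which is radial or one-dimensional.
If one component of the limit dominates the other near infinity,
then the system reduces to a scalar inequality which has no positive solutions.
In \cite{Q} the domination comes from a bound on the zero numbers.
For \eqref{S}--\eqref{M} no such bound is given, and we obtain our estimates from the smallness of one mass.

We now fix the notation. A \emph{solution} is a pair of positive radial functions $u,v\in H^1(\R^3)$
satisfying \eqref{S}. Solutions are smooth, and we regard them as functions of $r=|x|$.
The number of sign changes of $w$ in $(0,\infty)$ is denoted by $z(w)$.
The norms in $H^1(\R^3)$ and $L^s(\R^3)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_s$.
By \cite{K}, the equation $-\Delta Q+Q=Q^3$ has a unique positive radial solution $Q\in H^1(\R^3)$,
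and $-\Delta+1-3Q^2$ has trivial kernel on radial functions in $H^1(\R^3)$.
We put $Q_i:=\mu_i^{-1/2}Q$. The numbers $\mu_1,\mu_2>0>\beta$ are fixed throughout, and all constants may depend on them.

\begin{theorem}\label{thmM}
There exists $\Lambda>1$ such that, if $a_2/a_1>\Lambda$ or $a_1/a_2>\Lambda$,
then problem \eqref{S}--\eqref{M} has exactly one solution $(\lambda_1,\lambda_2,u,v)$.
Moreover, $\mu_ia_i^2\sqrt{\lambda_i}\to\|Q\|_2^2$ for $i=1,2$ as $a_2/a_1$ tends to $0$ or $\infty$.
\end{theorem}

No bound on the energy, on the frequencies or on $z(w)$ is assumed in Theorem~\ref{thmM}.
In particular, the theorem of \cite{BS2} fails for general masses even if $\mu_1=\mu_2$ and $\beta\le-\mu_1$.

\begin{theorem}\label{thmF}
For each $k\ge1$ there exists $\Lambda_k>1$ such that,
if $\lambda_1,\lambda_2>0$ and $\lambda_1/\lambda_2>\Lambda_k$ or $\lambda_2/\lambda_1>\Lambda_k$,
then \eqref{S} has exactly one solution with $z(w)\le k$. This solution satisfies $z(w)=1$.
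If $\beta>-\sqrt{\mu_1\mu_2}$, then $\Lambda_k$ can be chosen independent of $k$,
and \eqref{S} has no other solution.
\end{theorem}

Both theorems follow from the next four propositions. The first is a quantitative radial version of the
Liouville theorem for $-\Delta v\ge\mu v^3$ in exterior domains of $\R^3$ (see \cite{BVP}).

\begin{proposition}\label{propL}
Let $\rho\ge0$ and $\eps,\mu>0$. Let $W\ge0$ be continuous on $(\rho,\infty)$ with
$\Gamma:=\int_\rho^\infty(t-\rho)W(t)\,dt<\infty$.
Assume that a positive radial $C^2$ function $v$ satisfies
$-\Delta v+(\eps^2+W)v\ge\mu v^3$ for $r>\rho$. Then
\begin{align}
\frac{v'(r)}{v(r)}&\ge-\frac1r-\eps-\int_r^\infty W\,dt, && r>\rho,\label{L1}\\
r^2v(r)^2&\le\frac{e^{12+2\Gamma}}{\mu\log(2/(\eps r))}, && \rho<r\le1/\eps.\label{L2}
\end{align}
In particular, there is no positive radial solution of $-\Delta v+Wv\ge\mu v^3$ for $r>\rho$.
\end{proposition}

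The second proposition is a universal estimate of one mass in terms of the other.

\begin{proposition}\label{propU}
Every solution of \eqref{S} has $\lambda_1,\lambda_2>0$ and satisfies
\begin{equation}\label{U}
\|v\|_2^2\le C\bigl(\|u\|_2^2+\lambda_2^{-1/2}\bigr),
\end{equation}
where $C$ is independent of $\lambda_1,\lambda_2$ and of the solution.
\end{proposition}

For $t>0$ set $h_t(x):=t\,h(tx)$, so that $\|h_t\|_2^2=t^{-1}\|h\|_2^2$.
If $(u,v)$ solves \eqref{S}, then $(u_t,v_t)$ solves \eqref{S} with frequencies $t^2\lambda_i$.
We may therefore normalize $\lambda_1=1$. Let $\cS$ be the set of triples $(\eps,u,v)$ such that $\eps>0$ and
$(u,v)$ is a solution with $\lambda_1=1$, $\lambda_2=\eps^2$. For such a triple put
$$V:=v_{1/\eps},\qquad R:=\max\{r:\mu_1u(r)^2=1/2\}.$$
The radius $R$ is well defined, because $\mu_1u^2\ge1$ at a maximum point of $u$.
Let $\cS_\delta$ be the set of triples in $\cS$ with $\eps(1+R)<\delta$.

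The third proposition adapts \cite[Theorem~2]{Q} to unequal frequencies and adds a bound on $R$.

\begin{proposition}\label{propN}
For each $k\ge0$ there exists $C_k$ such that $\|u\|_\infty+\|v\|_\infty+R\le C_k$
for all $(\eps,u,v)\in\cS$ with $\eps\le1$ and $z(w)\le k$.
If $\beta>-\sqrt{\mu_1\mu_2}$, then such a bound holds without any assumption on $z(w)$.
\end{proposition}

The last proposition describes the set $\cS_\delta$.

\begin{proposition}\label{propC}
There exist $\delta,C>0$ with the following properties.

{\rm(i)} On $\cS_\delta$ we have $R\le C$, $\|V\|_\infty\le C$ and $z(w)=1$.
Moreover, $\|u-Q_1\|+\|V-Q_2\|\to0$ uniformly on $\cS_\delta$ as $\eps\to0$.

{\rm(ii)} If $(\eps,u,v),(\bar\eps,\bar u,\bar v)\in\cS_\delta$ and $\tau:=|\log(\eps/\bar\eps)|\le1$, then
$$\|u-\bar u\|+\|V-\bar V\|\le C\eps^{1/2}\tau.$$
\end{proposition}

\begin{remark}\rm
(i) Several ingredients come from earlier work.
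The Liouville theorem for bounded $z(w)$ is due to \cite{BDW,Q},
and the comparison with an oscillatory linear equation at $\beta=-\sqrt{\mu_1\mu_2}$ follows \cite{Q}.
Liouville theorems for inequalities were used to exclude zero frequencies in \cite{I,BS1}.
The study of the mass ratio as a function of the frequency ratio goes back to \cite{BZZ}, where $\beta>0$.
The main new steps are estimate \eqref{U} and the bound on $R$ in Proposition~\ref{propC}.
Both hold uniformly in the number of oscillations of the solution.

(ii) Neither term on the right of \eqref{U} can be omitted.
The second is needed for the solutions in Theorem~\ref{thmM}.
The first is needed for the solutions in \cite{BS2}, which have equal masses and unbounded frequencies.

(iii) Our results concern radial solutions only, and the constants $\Lambda,\Lambda_k$ are not explicit.
We do not determine the number of solutions for intermediate mass ratios.
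For $\beta\le-\sqrt{\mu_1\mu_2}$, Theorem~\ref{thmF} does not exclude solutions whose intersection number
tends to infinity with the ratio of the frequencies.
\end{remark}

\section{Proofs}

Put $b:=-\beta>0$. The letters $c,C$ denote positive constants which may change from line to line.
Integrals without limits are taken over $(0,\infty)$. For a solution $U=(u,v)$ set
$$m:=\int u^2r^2dr,\quad M:=\int v^2r^2dr,\quad K:=\int|U'|^2r^2dr,\quad N:=\lambda_1u^2+\lambda_2v^2,$$
$$E:=\tfrac12|U'|^2-\tfrac12N+\tfrac14(\mu_1u^4-2bu^2v^2+\mu_2v^4).$$
The equations give
\begin{equation}\label{E}
E'=-\frac2r|U'|^2,\qquad 4E=2|U'|^2-U\cdot\Delta U-N.
\end{equation}
Since $Er^2$ is integrable, we have $E(r)=2\int_r^\infty|U'|^2t^{-1}dt>0$.
Hence $3\int Er^2dr=2K$, and the second identity in \eqref{E} yields
\begin{equation}\label{Poh}
K=3(\lambda_1m+\lambda_2M).
\end{equation}
It also follows from \eqref{E} that, for $\alpha>2$ and $\gamma\in\R$, the function
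$P:=r^\alpha E+\frac\alpha4r^{\alpha-1}U\cdot U'+\gamma r^{\alpha-2}|U|^2$ satisfies $P(0)=0$ and
\begin{equation}\label{P}
r^{1-\alpha}P'=\Bigl(\frac{3\alpha}4-2\Bigr)|U'|^2
+\Bigl(\frac{\alpha(\alpha-3)}4+2\gamma\Bigr)\frac{U\cdot U'}r
+\gamma(\alpha-2)\frac{|U|^2}{r^2}-\frac\alpha4N.
\end{equation}

Let $\phi$ be a Lipschitz function with compact support in $[0,\infty)$.
Testing the second equation with $\phi^2/v$ we get
\begin{equation}\label{Pic}
\mu_2\int v^2\phi^2r^2dr\le\int\bigl(\phi'^2+(\lambda_2+bu^2)\phi^2\bigr)r^2dr.
\end{equation}
Next assume $\lambda_1\ge0$ and $r\ge4$. Take $\phi$ with $\phi=1$ on $[r-1,r+1]$, $\phi=0$ outside $[r-2,r+2]$ and $|\phi'|\le1$.
Testing the first equation with $\phi^2u$ we get
$$\max(\phi u)^2\le\int((\phi u)')^2dt\le9\bigl(1+\mu_1\max(\phi u)^2\bigr)\int_{r-2}^{r+2}u^2dt.$$
Consequently,
\begin{equation}\label{Cac}
\int_{r-2}^{r+2}u^2dt\le\frac1{18\mu_1}\quad\Longrightarrow\quad
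\max_{[r-1,r+1]}u^2+\int_{r-1}^{r+1}u'^2dt\le36\int_{r-2}^{r+2}u^2dt.
\end{equation}

Finally, let $(\eps,u,v)\in\cS$, $\sigma:=2^{-1/2}$ and $c_0:=(2\mu_1)^{-1/2}$.
On $[R,\infty)$ we have $(ru)''\ge\sigma^2ru$. Thus $(ru)'+\sigma ru$ would grow exponentially
if it were positive at some point of this interval. Therefore
\begin{equation}\label{tail}
\frac{u'}u\le-\sigma-\frac1r\quad\hbox{and}\quad u\le c_0e^{-\sigma(r-R)}\qquad\hbox{for } r\ge R.
\end{equation}
Since $u(R)=c_0$, \eqref{Cac} also shows that
\begin{equation}\label{Rm}
\int_{R-2}^{R+2}u^2dr\ge c\qquad\hbox{if } R\ge4.
\end{equation}

We first deduce the theorems from the propositions. The proofs of the propositions do not use the theorems.

\begin{proof}[Proof of Theorem~\ref{thmM}]
Existence is proved in \cite{BS1}. Exchanging the components if necessary, we may assume $a_2>a_1$.
By Proposition~\ref{propU}, every solution can be rescaled to an element of $\cS$.
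The scaling does not change $\kappa:=\log(M/m)=2\log(a_2/a_1)$.

Consider a sequence in $\cS$ with $\kappa\to\infty$.
Then \eqref{U} gives $M\le C/\eps$ for large indices, hence $\eps m\to0$.
By the first equation and the Gagliardo--Nirenberg inequality,
$$\|\nabla u\|_2^2\le\mu_1\|u\|_4^4\le C\|u\|_2\|\nabla u\|_2^3,$$
so that $mK\ge c$. Since $K\le3m+C\eps$ by \eqref{Poh}, we get $m\ge c$ for large indices, and thus $\eps\to0$.
By \eqref{Rm} we have $R^2\le C(1+m)$, and therefore $\eps(1+R)\to0$.
This shows that, for any $\delta>0$, all elements of $\cS$ with $\kappa$ large enough belong to $\cS_\delta$.

We have
$$\kappa=-\log\eps+g,\qquad g:=2\log(\|V\|_2/\|u\|_2).$$
Take $\delta$ small, consider two elements of $\cS_\delta$, and let $\tau=|\log(\eps/\bar\eps)|$.
By Proposition~\ref{propC}(i), $g$ and $\bar g$ differ from $\log(\mu_1/\mu_2)$ by at most $1/4$.
By Proposition~\ref{propC}(ii), $|g-\bar g|\le\tau/2$ if $\tau\le1$.
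Hence $|g-\bar g|\le\tau/2$ for every value of $\tau$, and
\begin{equation}\label{Lip}
|\log\eps-\log\bar\eps|\le2|\kappa-\bar\kappa|.
\end{equation}
If $\kappa=\bar\kappa$, then $\tau=0$, and the two elements coincide by Proposition~\ref{propC}(ii).
The scaling factor is determined by $a_1$, so the solution of \eqref{S}--\eqref{M} is unique.
Its frequencies satisfy $a_1^2\sqrt{\lambda_1}=\|u\|_2^2$ and $a_2^2\sqrt{\lambda_2}=\|V\|_2^2$,
where $(\eps,u,v)\in\cS$ is the rescaled solution. The last assertion now follows from Proposition~\ref{propC}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
We may assume $\lambda_1=1$ and $\lambda_2=\eps^2\le1$. Let $\delta$ be as in the previous proof.
If $\eps(1+C_k)<\delta$, then every solution with $z(w)\le k$ belongs to $\cS_\delta$ by Proposition~\ref{propN}.
If $\beta>-\sqrt{\mu_1\mu_2}$, then the same is true for all solutions when $\eps$ is small.
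By Proposition~\ref{propC}, $\cS_\delta$ contains at most one solution for each $\eps$, and this solution has $z(w)=1$.

It remains to prove existence. For each large $\kappa$ the previous proof provides a unique element of $\cS_\delta$.
Its first component $\eps(\kappa)$ is continuous by \eqref{Lip} and tends to $0$ as $\kappa\to\infty$.
Hence it attains all sufficiently small positive values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propL}]
Put $y:=(rv)'/(rv)$ and $h:=y+\eps+\int_r^\infty W\,dt$. Then
$$h'\le\eps^2-y^2-\mu v^2.$$
Wherever $h<0$ we have $-y\ge\eps-h$, hence $h'\le-h^2$. So a negative value of $h$ would force $h\to-\infty$ at a finite radius.
Thus $h\ge0$, which is \eqref{L1}.

The function
$$f(r):=rv(r)\exp\Bigl(\eps r-\int_r^\infty(t-r)W(t)\,dt\Bigr)$$
satisfies $f'=hf\ge0$, and $e^{-\Gamma}\le f/(rv)\le e^4$ for $r\le4/\eps$.
For $\rho<r\le2/\eps$ we obtain
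$$h(r)\ge h(2r)+\int_r^{2r}(\mu v^2-\eps^2)\,dt\ge\frac{\mu e^{-8}}{2r}f(r)^2-\eps^2r.$$
Hence $g:=fe^{\eps^2r^2/2}$ satisfies $-(g^{-2})'\ge\mu e^{-12}/r$ on this interval.
Integrating from $r$ to $2/\eps$ and using $rv\le e^\Gamma g$ we get \eqref{L2}.
The last assertion follows by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propU}]
By \eqref{Poh}, one of the frequencies is positive, say $\lambda_1$.
Then $u$ decays exponentially, by the argument leading to \eqref{tail}.
If $\lambda_2\le0$, then $-\Delta v+bu^2v\ge\mu_2v^3$, which contradicts Proposition~\ref{propL}.
So both frequencies are positive. After scaling we may assume $\lambda_2=1$, and we have to prove $M\le C(1+m)$.

We claim that for each $\eta>0$ there exists $L\ge\max(4,18\mu_1)$, independent of the solution and of $\lambda_1$, such that
\begin{equation}\label{loc}
r\ge2L,\quad\int_{r-L}^{r+L}u^2dt\le\frac1L\quad\Longrightarrow\quad
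\tfrac12v'^2-\tfrac12v^2+\tfrac{\mu_2}4v^4\le\eta v^2\ \hbox{ on }[r-1,r].
\end{equation}
Otherwise there are solutions $(u_j,v_j)$, numbers $L_j\to\infty$, $r_j\ge2L_j$
and points $t_j\in[r_j-1,r_j]$ at which the conclusion fails.
By \eqref{Cac}, $u_j^2\le36/L_j$ for $|t-t_j|\le L_j-3$.
For large $j$ the function $y:=(tv_j)'/(tv_j)$ therefore satisfies $y'\le2-y^2$ on this interval.
This implies $|y|\le2$ for $|t-t_j|\le L_j-5$, since otherwise $y$ would blow up forward or backward within distance $1$.
In addition, \eqref{Pic} gives $\int_{t_j-1}^{t_j+1}v_j^2\,dt\le C$. Hence $v_j(t_j)\le C$.
A subsequence of $v_j(t_j+\cdot)/v_j(t_j)$ thus converges in $C^1_{loc}(\R)$ to a positive function $\psi$ with
$$\psi''=\psi-\nu\psi^3,\qquad \tfrac12\psi'^2-\tfrac12\psi^2+\tfrac\nu4\psi^4\equiv{\rm const}\ge\eta,$$
where $\nu=\lim\mu_2v_j(t_j)^2\ge0$. But every solution of this equation with positive energy has a zero.
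This proves \eqref{loc}.

Under the assumptions in \eqref{loc}, the monotonicity of $E$ and \eqref{Cac} give
$$E(r)\le\int_{r-1}^r\bigl(\eta v^2+\tfrac12u'^2+\tfrac{\mu_1}4u^4\bigr)dt
\le\eta\int_{r-1}^rv^2dt+C\int_{r-L}^{r+L}u^2dt.$$
Consequently, for every $r\ge2L$,
$$\min(E(r),1)\le\eta\int_{r-1}^rv^2dt+(C+L)\int_{r-L}^{r+L}u^2dt.$$
Multiplying by $r^2$ and integrating we obtain
\begin{equation}\label{I}
I:=\int\min(E,1)\,r^2dr\le4\eta M+C_\eta(1+m).
\end{equation}

Let $\rho:=\inf\{r\ge0:E(r)\le1\}$. Then $\rho^3\le3I$, and integration by parts together with \eqref{E} shows
$$3I=2\int_\rho^\infty|U'|^2r^2dr.$$
Using \eqref{Pic} with $\phi=\min\{1,(\rho+2-r)_+\}$ we get
$$\int_0^{\rho+1}v^2r^2dr\le C(1+m+I).$$
Since $E>0$, \eqref{E} also implies $v^2\le2|U'|^2-U\cdot\Delta U$.
We multiply this inequality by $\zeta^2r^2$, where $\zeta:=\min\{1,(r-\rho)_+\}$, and integrate by parts:
$$\int_{\rho+1}^\infty v^2r^2dr\le4\int_\rho^\infty|U'|^2r^2dr+\int_\rho^{\rho+1}|U|^2r^2dr.$$
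The last three displays give $M\le C^*(1+m+I)$, where $C^*$ does not depend on $\eta$.
Choosing $\eta=1/(8C^*)$ in \eqref{I} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propN}]
Put
$$X:=\sqrt{\mu_1+b}\,u,\quad Y:=\sqrt{\mu_2+b}\,v,\quad\theta_i:=\frac{\mu_i}{\mu_i+b},\quad d:=1-\theta_1-\theta_2.$$
The number $d$ has the sign of $b^2-\mu_1\mu_2$. The functions $w=X-Y$ and $s:=\theta_2X+\theta_1Y$ satisfy
\begin{align}
\Delta w&=X-\eps^2Y-(\theta_1X^2+XY+\theta_2Y^2)w,\label{eqw}\\
\Delta s&=\theta_2X+\eps^2\theta_1Y-\theta_1\theta_2(X+Y)w^2+dXY(\theta_1X+\theta_2Y).\label{eqs}
\end{align}

Suppose that $A_j:=\max s_j=s_j(r_j)\to\infty$ for a sequence of solutions as in the statement.
We may assume that either $A_jr_j$ is bounded or $A_jr_j\to\infty$.
In the first case put $r=\xi/A_j$, in the second case put $r=r_j+\xi/A_j$.
As functions of $\xi$, a subsequence of $(X_j,Y_j)/A_j$ converges in $C^2_{loc}$ to a nonnegative pair $(\hat X,\hat Y)$,
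which is radial in $\R^3$ in the first case and defined on $\R$ in the second.
The corresponding functions $\hat w,\hat s$ satisfy \eqref{eqw}, \eqref{eqs} without the linear terms,
and $\hat s$ attains its maximum $1$.

In both cases the inequality $-\Delta h\ge ch^3$ has no positive solution for large $\xi$.
In $\R^3$ this is Proposition~\ref{propL}. On a half-line such an $h$ would be concave, hence nondecreasing,
and then $h''\le-c'<0$, which is impossible.

If $d<0$, then $-\Delta\hat s\ge c\hat s^3$ by \eqref{eqs}, and $\hat s>0$ by the maximum principle. This is a contradiction,
and no assumption on $z(w_j)$ has been used.

Let $d\ge0$. Then $\hat w$ changes sign at most $k$ times and solves a homogeneous linear equation.
If $\hat w\not\equiv0$, then its zeros are simple. So $|\hat w|>0$ and
$-\Delta|\hat w|\ge\min(\theta_1,\theta_2)|\hat w|^3$ for large $\xi$, which is impossible. Thus $\hat w\equiv0$.
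If $d>0$, then \eqref{eqs} gives $\Delta\hat s>0$ at a maximum point of $\hat s$, again a contradiction.

It remains to consider $d=0$. Then $\hat s$ is harmonic, so $\hat X=\hat Y=\hat s\equiv1$.
Since $\Delta s_j(r_j)\le0$, \eqref{eqs} yields
$$w_j(r_j)^2\ge\frac{X_j}{\theta_1(X_j+Y_j)}(r_j)\to\frac1{2\theta_1}.$$
Fix $\ell>(k+2)\pi$ so large that the points $\xi$ corresponding to $r_j$ lie in $[0,\ell]$.
Let $B_j$ be the maximum of $|w_j|$ for $\xi\in[0,\ell]$, so that $B_j\ge c$.
By \eqref{eqw}, the functions $\omega_j:=w_j/B_j$ of the variable $\xi$ satisfy
$$\Delta\omega_j+(2+o(1))\omega_j=O\bigl((A_jB_j)^{-1}\bigr)=o(1),\qquad\max_{[0,\ell]}|\omega_j|=1.$$
A subsequence converges uniformly on $[0,\ell]$ to a nontrivial solution of $\omega''+2\omega=0$
or of $(\xi\omega)''+2\xi\omega=0$. This limit changes sign more than $k$ times, which contradicts $z(w_j)\le k$.
We have proved the bound on $\|u\|_\infty+\|v\|_\infty$.

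To estimate $R$, we use \eqref{P} with $\alpha=8/3$ and $\gamma=1/9$. Since $U$ and $U'$ decay exponentially, we obtain
\begin{equation}\label{83}
9\int r^{5/3}(u^2+\eps^2v^2)\,dr=\int r^{-1/3}(u^2+v^2)\,dr.
\end{equation}
Apply \eqref{Pic} with $\phi=\min(1,r^{-7/6})\min\{1,(2-\eps r)_+\}$. Together with the bound on $\|v\|_\infty$ this gives
$$\int_0^{1/\eps}r^{-1/3}v^2dr\le C+C\int r^{-1/3}u^2dr.$$
For $r\ge1/\eps$ we have $r^{-1/3}\le\eps^2r^{5/3}$. Hence \eqref{83} implies, for any $\rho>0$,
$$\int r^{5/3}u^2dr\le C+C\int r^{-1/3}u^2dr\le C+C\rho^{2/3}+C\rho^{-2}\int r^{5/3}u^2dr.$$
Taking $\rho$ large we get $\int r^{5/3}u^2dr\le C$, and \eqref{Rm} shows that $R\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propC}]
Arguing by contradiction, we see that it suffices to consider an arbitrary sequence in $\cS$ with $\eps(1+R)\to0$
(a sequence of pairs in (ii)) and to prove the assertions along a subsequence, with constants which may depend on the sequence.
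We omit the index.

By \eqref{tail}, Proposition~\ref{propL} applies with $\rho=R$, $W=bu^2$ and $\Gamma\le C$.
Hence $rv\le C$ on $[R+1,R+3]$. On this interval $u\le c_0$, and $ru$, $rv$ solve linear equations with bounded coefficients. Therefore
\begin{equation}\label{data}
u+|u'|\le C,\qquad v+|v'|\le\frac C{R+1}\qquad\hbox{at } r=R+2.
\end{equation}

We first show that $R$ is bounded. Suppose that $R\to\infty$.
By \eqref{data} and continuous dependence on initial data, a subsequence of $U(R+\cdot)$
converges in $C^1_{loc}(\R)$ to $(u_\infty,0)$, where $u_\infty''=u_\infty-\mu_1u_\infty^3$.
Since $u_\infty(0)=c_0$ and $u_\infty(t)\to0$ as $t\to\infty$ by \eqref{tail},
$u_\infty$ is a translate of $\sqrt{2/\mu_1}/\cosh t$.
Fix $T>0$ with $u_\infty(-T)<c_0$ and $u_\infty'(-T)>0$, and put $\rho:=R-T$.
For large indices, $u(\rho)<c_0$ and $u'(\rho)>0$.
By \eqref{data} and the linear equation for $v$, we also have $v+|v'|\le C/R$ on $[\rho,R+2]$.
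The function
$$E_1:=\tfrac12u'^2-\tfrac12u^2+\tfrac{\mu_1}4u^4\quad\hbox{satisfies}\quad E_1'=-\frac2ru'^2+bv^2uu',\quad E_1(\infty)=0.$$
As $u'<0$ on $[R,\infty)$, there exists $c_1>0$ such that
$$E_1(\rho)\ge\int_\rho^R\frac2ru'^2dr-\frac C{R^2}\ge\frac{c_1}R.$$

Let $\ell$ be the supremum of all $t\in(0,\rho/2]$ such that $u'>0$ and $v<R^{-2/3}$ on $[\rho-t,\rho]$.
On $[\rho-\ell,\rho]$ we have $u<c_0$ and
$$E_1\ge\frac{c_1}R-\frac b2c_0^2R^{-4/3}\ge\frac{c_1}{2R}.$$
Hence $u'^2\ge\frac34u^2+c_1/R$, and so $u'\ge\frac12(u+\sqrt{c_1/R})$. This gives
$$u(\rho-t)+\sqrt{c_1/R}\le Ce^{-t/2},\qquad0\le t\le\ell.$$
In particular, $\ell\le C\log R$. The function $p(t):=(\rho-t)v(\rho-t)$ satisfies
$$p(0)+|p'(0)|\le C,\qquad p''\le qp,\quad\hbox{where } q(t):=\eps^2+Ce^{-t}.$$
Integrating twice we obtain
$$\frac{p(t)}{1+t}\le C+\int_0^t(1+t')q(t')\,\frac{p(t')}{1+t'}\,dt'.$$
Since $\eps\log R\to0$, we have $\int_0^\ell(1+t)q\,dt\le C$, and Gronwall's lemma gives $p\le C(1+t)$.
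Thus $v\le CR^{-1}\log R$ on $[\rho-\ell,\rho]$.
We conclude that $\ell<\rho/2$, $u'(\rho-\ell)>0$ and $v(\rho-\ell)<R^{-2/3}$.
This contradicts the definition of $\ell$. Hence $R\le C$.

Next we bound $m$. Use \eqref{P} with $\gamma=\alpha^2/4$ and $\alpha>3$, and write $\xi_1:=|U'|$, $\xi_2:=\alpha|U|/r$.
Since $N\le|U|^2$, we get for $0<r\le R+2$
$$P'\ge\alpha r^{\alpha-1}\Bigl[\Bigl(\frac34-\frac2\alpha\Bigr)\xi_1^2-\frac34\xi_1\xi_2
+\Bigl(\frac14-\frac1{2\alpha}-\frac{(R+2)^2}{4\alpha^2}\Bigr)\xi_2^2\Bigr].$$
The form $\frac34\xi_1^2-\frac34\xi_1\xi_2+\frac14\xi_2^2$ is positive definite.
We can therefore fix $\alpha$ so large that $P'\ge r^{\alpha-3}|U|^2$ on $(0,R+2]$.
As $P(R+2)\le C$ by \eqref{data}, this and \eqref{tail} give $\int_{1/8}^\infty u^2r^2dr\le C$.
Hardy's inequality $\int u^2dr\le4K$ now yields $m\le K/16+C$.
On the other hand, \eqref{Poh} and \eqref{U} give $K\le4m+1$ for small $\eps$. Consequently,
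\begin{equation}\label{bdd}
m+K\le C,\qquad M\le C/\eps.
\end{equation}

We now prove $\|V\|_\infty\le C$, that is, $A:=\max v\le C\eps$.
By \eqref{bdd} and Hardy's inequality, $\int ru^2dr\le C$. Hence \eqref{L2} holds with $\rho=0$ and $\Gamma\le C$.
Let $v(r_1)=A$ and $r_2:=r_1+(\sqrt{\mu_2}A)^{-1}$.
From $\Delta v\ge-\mu_2A^3$ we get $v'(r)\ge-\mu_2A^3(r-r_1)$ for $r\ge r_1$, so that $v\ge A/2$ on $[r_1,r_2]$.
It follows that
$$r_2v(r_2)\ge c,\qquad M\ge cAr_2^2.$$
The first inequality and \eqref{L2} imply $\eps r_2\ge c$. The second inequality and \eqref{bdd} then give $A\le C\eps$.

The functions $u$ and $V$ solve
\begin{equation}\label{two}
-\Delta u+u+bv^2u=\mu_1u^3,\qquad-\Delta V+V+b\,(u_{1/\eps})^2V=\mu_2V^3.
\end{equation}
Both are bounded in $H^1$. For $u$ this is \eqref{bdd}, and
$\|V\|^2\le\mu_2\|V\|_4^4\le C\|V\|_2^2\le C\eps M\le C$.
The potentials $bv^2$ and $b\,(u_{1/\eps})^2$ are nonnegative and tend to zero locally uniformly in $\R^3\setminus\{0\}$,
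by $v\le C\eps$ and \eqref{tail}. Let $(h,i)$ stand for $(u,1)$ or $(V,2)$.
Then $\|h\|^2\le\mu_i\|h\|_4^4$, hence $\|h\|_4\ge c$.
Radial $H^1$ functions embed compactly into $L^4$ \cite{St}, so a subsequence converges weakly in $H^1$
and strongly in $L^4$ to a nontrivial limit $h_\infty\ge0$.
This limit solves $-\Delta h_\infty+h_\infty=\mu_ih_\infty^3$ away from the origin.
It solves the same equation in $\R^3$, since $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1(\R^3)$. Thus $h_\infty=Q_i$.
The convergence is strong because $\limsup\|h\|^2\le\mu_i\|Q_i\|_4^4=\|Q_i\|^2$.

By \eqref{tail} and \eqref{L1} there is a fixed radius $r_0$ such that $(\log(u/v))'\le-\sigma/2$ on $[r_0,\infty)$.
On $[0,r_0]$ we have $v\to0$ uniformly, and $u\to Q_1$ uniformly by elliptic regularity.
Hence $z(w)=1$ for large indices, and (i) is proved.

To prove (ii), put $\varphi:=u-\bar u$ and $\psi:=V-\bar V$. By \eqref{two},
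$$\begin{aligned}
\bigl(-\Delta+1+bv^2-\mu_1(u^2+u\bar u+\bar u^2)\bigr)\varphi&=f_1:=-b(v+\bar v)(v-\bar v)\bar u,\\
\bigl(-\Delta+1+b(u_{1/\eps})^2-\mu_2(V^2+V\bar V+\bar V^2)\bigr)\psi&=f_2:=-b\bigl((u_{1/\eps})^2-(\bar u_{1/\bar\eps})^2\bigr)\bar V.
\end{aligned}$$
Each operator on the left has the form $\mathcal L=-\Delta+1+W-H$,
where $0\le W\to0$ locally uniformly in $\R^3\setminus\{0\}$ and $H\to3Q^2$ in $L^2$.
We claim that, for large indices,
\begin{equation}\label{inv}
\|h\|\le C\|\mathcal Lh\|_{6/5}\qquad\hbox{for radial } h\in H^1(\R^3).
\end{equation}
Otherwise there is a sequence of radial functions with $\|h\|=1$ and $\|\mathcal Lh\|_{6/5}\to0$.
As above, each weak limit lies in the kernel of $-\Delta+1-3Q^2$, so it is zero.
Then $h\to0$ in $L^4$, and $1\le\int_{\R^3}Hh^2dx+o(1)\to0$. This contradiction proves \eqref{inv}.

By \eqref{tail} and \eqref{bdd}, the norms $\|\bar u\|_{3/2}$ and $\||x|\bar u\|_3$ are bounded. We shall use
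$$\|h_t\|_6=t^{1/2}\|h\|_6,\qquad\|\nabla h_t\|_2=t^{1/2}\|\nabla h\|_2,\qquad t\,\partial_th_t=h_t+x\cdot\nabla h_t.$$
Write $v-\bar v=\psi_\eps+(\bar V_\eps-\bar V_{\bar\eps})$, and integrate the last identity with respect to $\log t$ between $\eps$ and $\bar\eps$.
Since $\tau\le1$ and $v+\bar v\le C\eps$, H\"older's inequality gives
$$\|f_1\|_{6/5}\le C\eps^{3/2}(\|\psi\|+\tau).$$
Similarly, $\|t^2F(t\,\cdot)\|_{6/5}=t^{-1/2}\|F\|_{6/5}$ for any $F\in L^{6/5}$. We apply this with $F=u^2-\bar u^2$, and with
$F=2(\bar u^2+\bar u\,x\cdot\nabla\bar u)$, for which $t^2F(t\,\cdot)=t\,\partial_t(\bar u_t)^2$.
The $L^{6/5}$ norms of these two functions are at most $C\|\varphi\|$ and $C$, respectively. As $\bar V\le C$, we obtain
$$\|f_2\|_{6/5}\le C\eps^{1/2}(\|\varphi\|+\tau).$$
Now \eqref{inv} yields $\|\varphi\|+\|\psi\|\le C\eps^{1/2}(\|\varphi\|+\|\psi\|+\tau)$, and (ii) follows since $\eps\to0$.
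\end{proof}

\begin{thebibliography}{99}

\bibitem{BDW} T. Bartsch, E.N. Dancer and Z.-Q. Wang,
A Liouville theorem, a-priori bounds, and bifurcating branches of positive solutions for a nonlinear elliptic system,
Calc. Var. Partial Differential Equations 37 (2010), 345--361.

\bibitem{BS1} T. Bartsch and N. Soave,
A natural constraint approach to normalized solutions of nonlinear Schr\"odinger equations and systems,
J. Funct. Anal. 272 (2017), 4998--5037; correction, ibid. 275 (2018), 516--521.

\bibitem{BS2} T. Bartsch and N. Soave,
Multiple normalized solutions for a competing system of Schr\"odinger equations,
Calc. Var. Partial Differential Equations 58 (2019), Paper No. 22; arXiv:1703.02832.

\bibitem{BZZ} T. Bartsch, X. Zhong and W. Zou,
Normalized solutions for a coupled Schr\"odinger system,
Math. Ann. 380 (2021), 1713--1740.

\bibitem{BVP} M.-F. Bidaut-V\'eron and S. Pohozaev,
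Nonexistence results and estimates for some nonlinear elliptic problems,
J. Anal. Math. 84 (2001), 1--49.

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang,
On Sirakov's equal-frequency uniqueness conjecture, arXiv:2607.28279.

\bibitem{DWW} E.N. Dancer, J. Wei and T. Weth,
A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 953--969.

\bibitem{I} N. Ikoma,
Compactness of minimizing sequences in nonlinear Schr\"odinger systems under multiconstraint conditions,
Adv. Nonlinear Stud. 14 (2014), 115--136.

\bibitem{K} M.K. Kwong,
Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$,
Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LW} H. Li and Z.-Q. Wang,
Multiple nodal solutions having shared componentwise nodal numbers for coupled Schr\"odinger equations,
J. Funct. Anal. 280 (2021), 108872; arXiv:2005.13860.

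\bibitem{Q} P. Quittner,
Liouville theorem and a priori estimates of radial solutions for a non-cooperative elliptic system,
arXiv preprint, August 2021.

\bibitem{St} W.A. Strauss,
Existence of solitary waves in higher dimensions,
Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{TV} S. Terracini and G. Verzini,
Multipulse phases in $k$-mixtures of Bose--Einstein condensates,
Arch. Ration. Mech. Anal. 194 (2009), 717--741.

\bibitem{WW} J. Wei and T. Weth,
Radial solutions and phase separation in a system of two coupled Schr\"odinger equations,
Arch. Ration. Mech. Anal. 190 (2008), 83--106.

\bibitem{WY} J. Wei and W. Yao,
Uniqueness of positive solutions to some coupled nonlinear Schr\"odinger equations,
Commun. Pure Appl. Anal. 11 (2012), 1003--1011.

\end{thebibliography}

\end{document}
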